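# The exact regularity threshold for pseudodifferential operators on the Heisenberg group and on graded groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahouri, Fermanian-Kammerer and Gallagher proved that pseudodifferential operators of order $\mu$ on $\mathbb H^d$ with $C^\rho$ symbols map $H^{s+\mu}$ to $H^s$ for $|s|<\rho$, provided $\rho>2(2d+1)$. We replace this by a necessary and sufficient condition on the regularity of the symbol class. It holds on every graded Lie group, for symbols with any number $n$ of flag parameters, and for all $s\in\mathbb R$ and $1<p<\infty$. In particular, the range $|s|<\rho$ is valid and optimal for every $\rho>0$. For $L^p$ boundedness, the exact condition on the modulus of continuity $\varpi$ is $\int_0^1\varpi(t)^2\log^{n-1}(e/t)\,dt/t<\infty$. The original class on $\mathbb H^d$ has $n=2$.

## 1. Introduction

### 1.1. Previous results

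The main continuity theorem of Bahouri, Fermanian-Kammerer and Gallagher [BFG, Theorem 5] concerns a class $S_{\mathbb H^d}(\mu)$ of symbols with $C^\rho$ bounds in the space variable. It gives $\operatorname{Op}(a):H^{s+\mu}\to H^s$ for $0<s<\rho$, and for $|s|<\rho$ if $\rho>2(2d+1)$. Thus $L^2$ boundedness in order zero requires more than $4d+2$ derivatives. The restriction comes from the calculus of adjoints, and the remark following that theorem singles it out as a difficulty.

The best related results known to me are the following.

* Fischer and Ruzhansky [FR] built a calculus on every graded group. They proved its $L^2$-Sobolev continuity, and $L^p$ continuity in type $(1,0)$. Cardona, Delgado and Ruzhansky [CDR] obtained Fefferman-type $L^p$, Sobolev and Besov bounds for the other types. These results assume a number of derivatives in the space variable. Moreover, the two-parameter class of [BFG] is not of type $(1,0)$ (see Section 6).
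* For symbols independent of the space variable, the multi-parameter operators are convolutions with flag kernels. After [MRS] and [NRS], their $L^p$ boundedness on homogeneous groups was proved by Nagel, Ricci, Stein and Wainger [NRSW] and by Głowacki [Gl].
* On Euclidean space, sharp results are known. Coifman and Meyer [CM] found the square Dini condition for $L^p$ boundedness. For Sobolev and Besov spaces see Bourdaud [Bo] and Marschall [Ma]. Yamazaki [Ya] found the corresponding $L^p$ conditions for symbols of product type.

### 1.2. Setting

Let $G$ be a graded Lie group. Fix a homogeneous basis $X_1,\dots,X_D$ of left-invariant vector fields, with integer weights $1\le w_1\le\dots\le w_D=\kappa$. Identify $G$ with $\mathbb R^D$ by exponential coordinates, so that $x^{-1}=-x$. Put
$$\delta_rx=(r^{w_l}x_l)_l,\qquad |x|=\max_l|x_l|^{1/w_l},\qquad Q=\sum_lw_l.$$

Split $\{1,\dots,D\}$ into $n\ge1$ consecutive nonempty blocks $B_1,\dots,B_n$, keeping indices of equal weight in the same block. Let $i(l)$ be the number of the block containing $l$. With $W=2\operatorname{lcm}(w_1,\dots,w_D)$, set
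$$\langle\xi\rangle_i=\Big(1+\sum_{i(l)\ge i}\xi_l^{W/w_l}\Big)^{1/W}.$$

Fix a positive Rockland operator $R$ of degree $\nu$, for instance the positive sub-Laplacian if $G$ is stratified. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$S_j=\chi(2^{-j}R^{1/\nu}),\qquad \Delta_0=S_0,\qquad \Delta_j=S_j-S_{j-1}\quad(j\ge1).$$
The Sobolev and Besov norms are
$$\|f\|_{L^p_s}=\|(1+R)^{s/\nu}f\|_p,\qquad \|f\|_{B^s_{p,q}}=\big\|(2^{js}\|\Delta_jf\|_p)_j\big\|_{\ell^q}.$$

Regularity is measured by an arbitrary sequence $1=\omega_0\ge\omega_1\ge\dots>0$ tending to zero. For bounded continuous $b$, let
$$\|b\|_{\Lambda^\omega}=\|b\|_\infty+\sup_{j\ge0}\omega_j^{-1}\|b-S_jb\|_\infty .$$
For $\omega_j=2^{-j\rho}$ this is the Hölder–Zygmund space $B^\rho_{\infty,\infty}$.

The Fréchet space $\Lambda^\omega S^\mu$ consists of the functions $a(x,\xi)$ whose $\xi$-derivatives of all orders are continuous on $G\times\mathbb R^D$ and satisfy, for every $N$,
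$$\|a\|_N=\max_{|\alpha|\le N}\sup_\xi\ \langle\xi\rangle_1^{-\mu}\prod_l\langle\xi\rangle_{i(l)}^{w_l\alpha_l}\ \|\partial_\xi^\alpha a(\cdot,\xi)\|_{\Lambda^\omega}<\infty. \tag{1.1}$$
For $f\in\mathcal S(G)$ define
$$\operatorname{Op}(a)f(x)=(2\pi)^{-D}\int a(x,\xi)\Big(\int e^{\mathrm iy\cdot\xi}f(xy^{-1})\,dy\Big)d\xi . \tag{1.2}$$
This is a continuous function of polynomial growth. It equals $f*k_x(x)$, where $a(x,\cdot)$ is the Euclidean Fourier transform of $k_x$.

On $\mathbb H^d$, with the horizontal variables and the centre as the two blocks, these are the operators of [BFG]. The case $n=1$ contains the type $(1,0)$ operators of [FR]. Both facts are verified in Section 6.

### 1.3. New results

**Theorem 1.** *Let $1<p<\infty$ and $\mu,s\in\mathbb R$. The following are equivalent.*

1. *For every $a\in\Lambda^\omega S^\mu$, the operator $\operatorname{Op}(a)$ is bounded from $L^p_{s+\mu}(G)$ to $L^p_s(G)$.*
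2. *There are $C,N$ such that its norm is at most $C\|a\|_N$ for all such $a$.*
3. *With $q=q'=2$,*
$$\begin{cases}\big(2^{js}\omega_j\big)_j\in\ell^q&\text{if }s>0,\\[2pt] \big((1+j)^{(n-1)/2}\,2^{j|s|}\omega_j\big)_j\in\ell^{q'}&\text{if }s\le0.\end{cases} \tag{1.3}$$

*If $s\ne0$ and $1<q<\infty$, the same equivalence holds for boundedness from $B^{s+\mu}_{p,q}$ to $B^s_{p,q}$, with $1/q+1/q'=1$ in (1.3).*

**Corollary 2.** *Let $\rho>0$ be any noninteger and let $1<p<\infty$. Every operator of [BFG] with a $C^\rho$ symbol in $S_{\mathbb H^d}(\mu)$ maps $L^p_{s+\mu}(\mathbb H^d)$ to $L^p_s(\mathbb H^d)$ for $|s|<\rho$. Its norm is controlled by a symbol seminorm. If $|s|\ge\rho$, no such estimate holds.*

Next let $\varpi$ be a continuous, concave, nondecreasing function on $[0,\infty)$ with $\varpi(0)=0$ and $\varpi(1)=1$. Define $C^\varpi S^0$ by replacing the $\Lambda^\omega$ norm in (1.1) with
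$$\|b\|_{C^\varpi}=\|b\|_\infty+\sup_{x,\ y\ne0}\frac{|b(xy)-b(x)|}{\varpi(|y|)}.$$

**Corollary 3.** *Let $1<p<\infty$. All operators with symbols in $C^\varpi S^0$ are bounded on $L^p(G)$ if and only if*
$$\int_0^1\varpi(t)^2\Big(\log\frac et\Big)^{n-1}\frac{dt}t<\infty .$$

For the class of [BFG], the hypothesis of more than $4d+2$ derivatives can therefore be replaced by the modulus of continuity $(\log(e/t))^{-\gamma}$ with $\gamma>1$. The exponent $\gamma=1$ fails, although it satisfies the Coifman–Meyer condition. Theorem 1 also shows that for $n\ge2$ the exponent $-s<0$ requires strictly more regularity than $s$.

For abelian $G$ these statements overlap with the Euclidean results above. To my knowledge they are new on every nonabelian $G$. We do not optimize the number $N$ of $\xi$-derivatives.

The reduction to elementary symbols by Fourier series is due to [CM] and is also used in [BFG]. Weak cancellation, and the use of square functions along a chain of subgroups, come from [NRSW]. The main step here is to factor each dyadic piece exactly into $n$ one-parameter operators, and then to commute the rough coefficient through these factors one at a time. This needs neither adjoint symbols nor spectral localization of products.

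## 2. Preliminaries

Fix an integer $L\ge\kappa+2|s|+|\mu|+2$. Implicit constants never depend on dyadic indices. Pointwise inequalities are meant almost everywhere.

### 2.1. The group

Let $G_i=\{x:x_l=0\text{ whenever }i(l)<i\}$. This is a graded subgroup, and $G_1=G$. For a measure $\eta$, write $f*\eta(x)=\int f(xy^{-1})\,d\eta(y)$, and let $\check\eta$ be the image of $\eta$ under inversion. A function $\theta$ on $G_i$ is identified with the measure $\theta\,dy$ on $G_i$. Its image under $\delta_{2^{-j}}$ is denoted by $\theta_{(j)}$.

A *word* $X^\alpha$ is a product of the $X_l$ in any order, and $[\alpha]$ is the sum of their weights. Let $\tilde X$ be the right-invariant field corresponding to $X$. If $\theta$ lives on $G_i$ and $X$ belongs to the Lie algebra of $G_i$, then
$$X(f*\theta)=f*X\theta,\qquad (Xf)*\theta=f*\tilde X\theta,\qquad (X\theta)^\vee=-\tilde X\check\theta. \tag{2.1}$$

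We use standard consequences of the Baker–Campbell–Hausdorff formula [FoS, Chapter 1]. First,
$$X_l=\partial_l+\sum_{w_m>w_l}p_{lm}\partial_m,\qquad \partial_l=X_l+\sum_{w_m>w_l}X_m\circ q_{lm}, \tag{2.2}$$
where $p_{lm},q_{lm}$ are homogeneous polynomials of degree $w_m-w_l$. The same holds for right-invariant fields, and on each $G_i$.

Second, each $x$ is uniquely of the form $\exp(t_DX_D)\cdots\exp(t_1X_1)$, with
$$t_l(x)=x_l+p_l(x). \tag{2.3}$$
Here $p_l$ is a homogeneous polynomial of degree $w_l$ in the variables of weight less than $w_l$. The map $x\mapsto t(x)$ has Jacobian $1$. Telescoping along this product gives
$$|b(xy)-b(x)|\lesssim\sum_l|y|^{w_l}\|X_lb\|_\infty. \tag{2.4}$$

Let $\mathcal I$ be the set of integer tuples $I=(j_1,\dots,j_n)$ with $j_1\ge\dots\ge j_n\ge0$. Put
$$A_Ix=(2^{w_lj_{i(l)}}x_l)_l.$$
We will often use that
$$w_l\le w_m\quad\Longrightarrow\quad j_{i(l)}\ge j_{i(m)}. \tag{2.5}$$

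### 2.2. Maximal functions

Put
$$M_lf(x)=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x\exp tX_l)|\,dt,\qquad \mathcal M=M_D\cdots M_1.$$
By the one-dimensional Fefferman–Stein inequality [FeS] and Fubini's theorem, $\mathcal M$ is bounded on $L^p$ and on $L^p(\ell^2)$.

**Lemma 4.** *If $|\varphi(y)|\le\det A_I\,(1+|A_Iy|)^{-Q-1}$ with $I\in\mathcal I$, then $|f|*|\varphi|\lesssim\mathcal Mf$. Also $|f|*|\theta|_{(j)}\lesssim\mathcal Mf$ for fixed $\theta\in\mathcal S(G)$ or $\theta\in C_c(G_i)$.*

*Proof.* The symmetric set $\{|A_Iy|\le r\}$ has measure $cr^Q/\det A_I$. By (2.3) and (2.5), it is contained in
$$\{y:|t_l(y)|\le C(r2^{-j_{i(l)}})^{w_l}\text{ for all }l\},$$
which has comparable measure. Integrating successively in $t_1,\dots,t_D$ bounds the average of $|f(xy)|$ over the latter set by $\mathcal Mf(x)$. Summing over $r=1,2,4,\dots$ proves the first claim.

Taking $I=(j,\dots,j)$ covers $\theta\in\mathcal S(G)$. On $G_i$, use only the coordinates $t_l$ with $i(l)\ge i$, and use $|f|\le M_lf$ for the other indices. ∎

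### 2.3. Littlewood–Paley theory

We use two classical facts.

**(H)** Hulanicki's theorem [Hu], [FR, Section 4.5]: the convolution kernel of $m(R)$ depends continuously on $m\in\mathcal S(\mathbb R)$, with values in $\mathcal S(G)$.

Consequently the kernel of $S_k$ is a dilate of a Schwartz function of integral $1$. For $k\ge1$, the kernel $\Phi_k$ of $\Delta_k$ is a dilate of a Schwartz function with all moments zero. Moreover, for a fixed $\Psi\in\mathcal S$,
$$\Delta_kf=2^{-k\nu L}(R^Lf)*\Psi_{(k)}=2^{-k\nu L}R^L(f*\Psi_{(k)})\qquad(k\ge1). \tag{2.6}$$
We have $S_kS_j=S_j$ for $k>j$. Hence $\tilde\Delta_k\Delta_k=\Delta_k$, where $\tilde\Delta_k=\sum_{|k'-k|\le1}\Delta_{k'}$.

**(LP)** On a graded group, let $T_jf=f*\theta^j_{(j)}$, where $\int\theta^j=0$ and $(\theta^j)$ is a constant sequence in $C_c^1$ or a bounded sequence in $\mathcal S$. Then
$$\Big\|\Big(\sum_{j,k}|T_jf_k|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p, \tag{2.7}$$
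$$\Big\|\Big(\sum_k\Big|\sum_jT_jf_{jk}\Big|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_{j,k}|f_{jk}|^2\Big)^{1/2}\Big\|_p. \tag{2.8}$$
Indeed, the sums $\sum\pm T_j$ are uniformly Calderón–Zygmund operators [St, Chapter XIII]. Khintchine's inequality gives (2.7), and (2.8) is its dual. By Fubini's theorem on the cosets $xG_i$, both inequalities hold on $G$ when the kernels live on $G_i$.

Applying (H) and (LP) to $2^{ks}(1+R)^{-s/\nu}\Delta_k$ and $2^{-ks}(1+R)^{s/\nu}\tilde\Delta_k$ gives the usual equivalence $\|f\|_{L^p_s}\approx\|(2^{ks}\Delta_kf)_k\|_{L^p(\ell^2)}$.

To treat both parts of Theorem 1 together, let $Y$ be either $L^p(\ell^2)$, in which case $q=2$, or $\ell^q(L^p)$. Write
$$\|f\|_{Y^t}=\|(2^{kt}\Delta_kf)_k\|_Y.$$
The following act boundedly on $Y$: the operator $\mathcal M$, the matrix $(2^{-|k-j|})$, and every matrix $(\alpha_k\beta_j)$ with $\alpha\in\ell^q$ and $\beta\in\ell^{q'}$.

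By Fatou's lemma, $\|\cdot\|_{Y^t}$ is lower semicontinuous under convergence of sequences in $\mathcal S'$. If $Y_*$ denotes the space with conjugate exponents, the identity $g=\sum\Delta_k\tilde\Delta_kg$ gives
$$\Big|\int F\bar g\Big|\lesssim\|F\|_{Y^t}\|g\|_{Y_*^{-t}}\qquad(g\in\mathcal S). \tag{2.9}$$

For a family $F=(F_J)$ indexed by tuples $J=(j_1,\dots,j_r)$, put
$$\mathcal N_t(F)=\Big\|\Big(2^{jt}\Big(\sum_{J:\,j_1=j}|F_J|^2\Big)^{1/2}\Big)_j\Big\|_Y.$$
Inequalities in $L^p(\ell^2)$ can be applied inside $\mathcal N_t$. In the Sobolev case $j_1$ is an extra summation index, and in the Besov case it is held fixed.

## 3. Factorization of the dyadic pieces

For $I\in\mathcal I$ let
$$\Omega_I=\{\xi:2^{j_i-3}\le\langle\xi\rangle_i\le2^{j_i+3}\text{ for all }i\}.$$
These sets are symmetric and have bounded overlap, and $A_I^{-1}\Omega_I\subset[-8^\kappa,8^\kappa]^D$. On $A_I^{-1}\Omega_I$, the functions $(2^{-j_i}\langle A_I\xi\rangle_i)^{\pm1}$ have derivatives of every order bounded uniformly in $I$.

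Let $\mathcal B$ be the space of families $\varphi=(\varphi_I)_{I\in\mathcal I}$ of Schwartz functions with $\operatorname{supp}\hat\varphi_I\subset\Omega_I$ and
$$|\varphi|_N=\sup_I\|\hat\varphi_I\circ A_I\|_{C^N}<\infty\qquad\text{for all }N.$$
Here $\hat\varphi(\xi)=\int e^{-\mathrm iy\cdot\xi}\varphi(y)\,dy$. The space $\mathcal B$ is invariant under $\varphi\mapsto\check\varphi$. By Lemma 4, for some fixed $N$,
$$|f*\varphi_I|\lesssim|\varphi|_N\,\mathcal Mf. \tag{3.1}$$

An inclusion such as $\mathcal B\subset U\mathcal B+V\mathcal B$, where $U,V$ may depend on $I$, has the following meaning. Every $\varphi\in\mathcal B$ can be written $\varphi_I=U_I\psi_I+V_I\psi'_I$, with each seminorm of $\psi,\psi'\in\mathcal B$ bounded by a constant times a seminorm of $\varphi$. All inclusions below hold with such bounds.

Call a sequence of measures $(\eta_j)_{j\ge0}$ **cancellative on $G_i$** if
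$$\eta_j=(X^\alpha\theta)_{(j)}\ \text{ for all }j,\qquad\text{or}\qquad\eta_j=2^{-jL}\theta_{(j)}\ \text{ for all }j.$$
Here $\theta\in C_c^{(\nu+1)L}(G_i)$, and $X^\alpha$ is a word of length $L$ in the $X_l$ with $i(l)\ge i$.

Convolution with $\eta_j$ or $\check\eta_j$ is dominated by $\mathcal M$ and satisfies (2.7) and (2.8). For the first kind this follows from (LP). For the second it follows from the summability of $2^{-jL}$.

**Proposition 5.** *There is a finite list of $n$-tuples $(\eta^1,\dots,\eta^n)$, with $\eta^i$ cancellative on $G_i$, such that*
$$\mathcal B\subset\sum\mathcal B*\eta^n_{j_n}*\dots*\eta^1_{j_1},\qquad \mathcal B\subset\sum\check\eta^1_{j_1}*\dots*\check\eta^n_{j_n}*\mathcal B, \tag{3.2}$$
*where the sums run over the list.*

*Proof.* **Step 1: derivatives and polynomials.** On the Fourier side we see that
$$\partial_l\mathcal B\subset2^{w_lj_{i(l)}}\mathcal B,\qquad x_l\mathcal B\subset2^{-w_lj_{i(l)}}\mathcal B.$$
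A homogeneous polynomial $P$ of degree $w_m-w_l$ involves only variables of weight less than $w_m$. Hence (2.5), and then (2.2), give
$$P\mathcal B\subset2^{-(w_m-w_l)j_{i(m)}}\mathcal B,\qquad X_l\mathcal B\subset2^{w_lj_{i(l)}}\mathcal B. \tag{3.3}$$

**Step 2: cancellation in one block.** Put $j_{n+1}=0$ and $\langle\xi\rangle_{n+1}=1$. Let
$$\gamma_i=2^{j_{i+1}-j_i}\le1,\qquad \mathcal D_i=\sum_{m\in B_i}2^{-w_mj_i}X_m\mathcal B.$$
Multiply $\hat\varphi_I$ by the identity
$$1=\frac{\langle\xi\rangle_{i+1}^W}{\langle\xi\rangle_i^W}+\sum_{l\in B_i}\xi_l\,\frac{\xi_l^{W/w_l-1}}{\langle\xi\rangle_i^W}.$$
This gives $\mathcal B\subset\gamma_i\mathcal B+\sum_{l\in B_i}2^{-w_lj_i}\partial_l\mathcal B$.

Expand $\partial_l$ by (2.2) and use (3.3). If $m\in B_i$, then $2^{-w_lj_i}X_m(q_{lm}\mathcal B)\subset\mathcal D_i$. If $i(m)>i$, the same term lies in $2^{w_l(j_{i(m)}-j_i)}\mathcal B\subset\gamma_i\mathcal B$. Thus $\mathcal B\subset\mathcal D_i+\gamma_i\mathcal B$. Iterating,
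$$\mathcal B\subset\mathcal D_i+\gamma_i^L\mathcal B. \tag{3.4}$$

**Step 3: cancellation along $G_i$.** Apply (3.4) successively with the indices $i,i+1,\dots,n$, each time to the remainder. We get
$$\mathcal B\subset\sum_{i'\ge i}2^{L(j_{i'}-j_i)}\mathcal D_{i'}+2^{-Lj_i}\mathcal B\subset\sum_{i(m)\ge i}2^{-w_mj_i}X_m\mathcal B+2^{-Lj_i}\mathcal B.$$
The second inclusion uses $L\ge w_m$. By (3.3), each operator $2^{-w_mj_i}X_m$ appearing here preserves $\mathcal B$. Iterating $L$ times therefore yields
$$\mathcal B\subset\sum_\alpha2^{-[\alpha]j_i}X^\alpha\mathcal B+2^{-Lj_i}\mathcal B, \tag{3.5}$$
where the sum is over the words of length $L$ in the fields of $G_i$.

**Step 4: extracting a convolution factor.** Let $k=(\nu+1)L$. On $\mathbb R$, the Dirac mass is the $(k+2)$-th derivative of a cutoff of $t_+^{k+1}/(k+1)!$, plus a test function. Take tensor products and use the right-invariant version of (2.2) on $G_i$, moving the polynomial coefficients past the derivatives. This expresses the Dirac mass of $G_i$ as a finite sum $\sum_\beta\tilde X^\beta\theta_\beta$ with $\theta_\beta\in C_c^k(G_i)$.

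By (2.1) and scaling, every Schwartz function $\psi$ satisfies
$$\psi=\sum_\beta\big(2^{-j[\beta]}X^{\beta'}\psi\big)*(\theta_\beta)_{(j)},$$
where $\beta'$ is the reversed word. Take $j=j_i$ and use (3.3). This gives $\mathcal B\subset\sum_\beta\mathcal B*(\theta_\beta)_{(j_i)}$.

Insert this in the right side of (3.5), and let $X^\alpha$ fall on $\theta_\beta$. We obtain $\mathcal B\subset\sum\mathcal B*\eta_{j_i}$, with finitely many sequences $\eta$ cancellative on $G_i$.

Apply this with $i=1$, then with $i=2$ to the resulting elements of $\mathcal B$, and so on. This proves the first inclusion of (3.2). The second follows by reflection. ∎

Given cancellative sequences $\eta^i$, write $T^i_jf=f*\eta^i_j$ and $\check T^i_jf=f*\check\eta^i_j$.

**Lemma 6.** *Suppose that $\min(j,k)\le r\le\max(j,k)$, and that $\beta$ is smooth with $\|X^\alpha\beta\|_\infty\le2^{r[\alpha]}$ for all words of length at most $\nu L$. Then*
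$$|\Delta_k(\beta\,T^1_jh)|\lesssim2^{-L(\max(j,k)-r)}\mathcal M^2h. \tag{3.6}$$
*Moreover,*
$$|\Delta_kT^1_jh|+|\check T^1_j\Delta_kh|\lesssim2^{-L|j-k|}\mathcal M^2h. \tag{3.7}$$

*Proof.* Suppose $k>j$. Leibniz's rule and Lemma 4 give $|R^L(\beta T_j^1h)|\lesssim2^{r\nu L}\mathcal Mh$. So (2.6) implies (3.6).

Suppose $k\le j$. For a sequence of the second kind, (3.6) is immediate. For one of the first kind,
$$\Delta_k(\beta T^1_jh)(x)=2^{-j[\alpha]}\int\beta(y)\Phi_k(y^{-1}x)\,X^\alpha(h*\theta_{(j)})(y)\,dy.$$
Integrate by parts. Each $X_l$ falling on $\beta$ or on $\Phi_k(y^{-1}x)$ costs at most $C2^{rw_l}$. Since $[\alpha]\ge L$, Lemma 4 gives (3.6).

The bound on the first term of (3.7) is the case $\beta=1$, $r=\min(j,k)$. The second term is $h*\Phi_k*\check\eta^1_j$. If $k>j$, use (2.6) and (2.1) to move $R^L$ onto $\check\eta^1_j$ as a right-invariant operator. This gains $2^{-\nu L(k-j)}$. If $k\le j$ and $\check\eta^1_j=\pm(\tilde X^\alpha\check\theta)_{(j)}$, move these derivatives onto $\Phi_k$ by (2.1). This gains $2^{-[\alpha](j-k)}$. The second kind is again immediate. ∎

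**Lemma 7.** *There is $N_0$ such that, for $t=s+\mu$, $\varphi\in\mathcal B$ and $f\in\mathcal S$,*
$$\mathcal N_t\big((f*\varphi_I)_I\big)\lesssim|\varphi|_{N_0}\|f\|_{Y^t}. \tag{3.8}$$
*For $1\le r\le n$ and finite families indexed by $J=(j_1,\dots,j_r)$,*
$$\Big\|\sum_JT^1_{j_1}\cdots T^r_{j_r}F_J\Big\|_{Y^s}\lesssim\mathcal N_s(F). \tag{3.9}$$

*Proof.* By the second inclusion of (3.2) and by (3.1), $|f*\varphi_I|$ is bounded by a finite sum of terms
$$C|\varphi|_{N_0}\,\mathcal M(\check T^n_{j_n}\cdots\check T^1_{j_1}f).$$
Remove $\mathcal M$ by the maximal inequality. Then remove $\check T^n,\dots,\check T^2$ by (2.7). It remains to bound $\|(2^{jt}\check T_j^1f)_j\|_Y$. Writing $f=\sum_k\tilde\Delta_k\Delta_kf$ and using (3.7), we get
$$2^{jt}|\check T_j^1f|\lesssim\sum_k2^{-|j-k|}\mathcal M^2(2^{kt}\Delta_kf).$$
This proves (3.8).

Similarly, (3.7) gives
$$2^{ks}\Big|\Delta_k\sum_jT_j^1F_j\Big|\lesssim\sum_j2^{-|j-k|}\mathcal M^2(2^{js}F_j),$$
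which proves (3.9) for $r=1$. For general $r$, apply this case first and then remove $T^2,\dots,T^r$ by (2.8). ∎

## 4. Sufficiency

Assume (1.3). We prove assertion 2 of Theorem 1, which implies assertion 1.

### 4.1. The coefficients

Put
$$\omega'_j=\sum_{r=0}^j2^{-(j-r)}\omega_r,\qquad\omega''_j=\sum_{r=0}^j2^{-L(j-r)}\omega_r.$$
Since $L>|s|$ and $1+j\le(1+r)(1+j-r)$, Young's inequality shows that $\omega''$ also satisfies (1.3). Since $\omega$ is nonincreasing,
$$\omega''_k\le3\omega''_j\qquad(k\ge j). \tag{4.1}$$
If $s\ne0$, then $\omega_j\lesssim2^{-j|s|}$, so $\omega'_j\lesssim2^{-\varepsilon j}$ for some $\varepsilon>0$. If $s=0$, Young's inequality shows that $\omega'$ satisfies (1.3). In every case,
$$\sum_j(1+j)^{n-1}(\omega'_j)^2<\infty. \tag{4.2}$$

Let $\|b\|_{\Lambda^\omega}\le1$, and put $\omega_{-1}=1$. From (H) and $\Delta_rb=S_{r+1}\Delta_rb$ we obtain
$$\|X^\alpha S_rb\|_\infty\lesssim2^{r[\alpha]},\qquad\|X^\alpha\Delta_rb\|_\infty\lesssim2^{r[\alpha]}\omega_{r-1}. \tag{4.3}$$
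Write $b=(b-S_jb)+\sum_{r\le j}\Delta_rb$ and apply (2.4). It follows that $|b(xy^{-1})-b(x)|\lesssim\omega'_j$ when $|y|\lesssim2^{-j}$. Since $\eta^i_j$ is supported in such a ball, the commutator satisfies
$$|[b,T^i_j]h|\lesssim\omega'_j\,\mathcal Mh. \tag{4.4}$$

### 4.2. The main estimate

**Proposition 8.** *If $\|b_I\|_{\Lambda^\omega}\le1$ for all $I\in\mathcal I$, then for finite families $g=(g_I)$ in $L^p$,*
$$\Big\|\sum_Ib_I\,T^1_{j_1}\cdots T^n_{j_n}g_I\Big\|_{Y^s}\lesssim\mathcal N_s(g).$$

*Proof.* Put $h_I^i=T^{i+1}_{j_{i+1}}\cdots T^n_{j_n}g_I$, with $h_I^n=g_I$. By the maximal inequality, $\mathcal N_s(h^i)\lesssim\mathcal N_s(g)$.

Commute $b_I$ through the factors one at a time. The sum becomes $U_0+U_1+\dots+U_n$, where
$$U_0=\sum_IT^1_{j_1}\cdots T^n_{j_n}(b_Ig_I),\qquad U_i=\sum_IT^1_{j_1}\cdots T^{i-1}_{j_{i-1}}[b_I,T^i_{j_i}]h^i_I.$$
The term $U_0$ is bounded by (3.9).

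**The terms $U_i$ with $i\ge2$.** For $J=(j_1,\dots,j_{i-1})$ put
$$F_J=\sum_{j_i,\dots,j_n}[b_I,T^i_{j_i}]h_I^i.$$
For a given $j_i$ there are at most $(1+j_i)^{n-i}$ choices of the later indices. So (4.4), the Cauchy–Schwarz inequality and (4.2) give
$$|F_J|\lesssim\Big(\sum_{j_i,\dots,j_n}(\mathcal Mh_I^i)^2\Big)^{1/2}. \tag{4.5}$$
Hence $\mathcal N_s(F)\lesssim\mathcal N_s(g)$, and (3.9) with $r=i-1$ bounds $U_i$.

**The term $U_1$ when $s=0$.** Here $Y^0=L^p$. The proof of (4.5), with $i=1$, gives $|U_1|\lesssim(\sum_I(\mathcal Mh_I^1)^2)^{1/2}$. Taking $L^p$ norms gives the required bound.

**The term $U_1$ when $s\ne0$.** Fix $j,k$, and put $r_-=\min(j,k)$ and $r_+=\max(j,k)$. For $\|b\|_{\Lambda^\omega}\le1$ decompose
$$b=S_{r_-}b+\sum_{r_-<r\le r_+}\Delta_rb+(b-S_{r_+}b).$$
Apply (3.6) and (4.3) to the first two parts, and use the supremum norm of the last. This gives
$$|\Delta_k(bT_j^1h)|\lesssim\big(2^{-L|j-k|}+\omega''_{r_+}\big)\mathcal M^2h.$$
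By (3.7), the same bound holds for $\Delta_k[b,T_j^1]h$. By (4.4), that function is also bounded by $C2^{-\varepsilon j}\mathcal M^2h$. Since $\min(A,B+C)\le\sqrt{AB}+C$, we conclude that
$$|\Delta_k[b,T_j^1]h|\lesssim\big(2^{-\varepsilon j/2}2^{-L|j-k|/2}+\omega''_{\max(j,k)}\big)\mathcal M^2h.$$

Let $H_j=2^{js}(\sum_{I:\,j_1=j}(\mathcal M^2h_I^1)^2)^{1/2}$, so that $\|(H_j)\|_Y\lesssim\mathcal N_s(g)$. The Cauchy–Schwarz inequality in $j_2,\dots,j_n$ yields
$$2^{ks}|\Delta_kU_1|\lesssim\sum_j\Big(2^{-|j-k|}+2^{(k-j)s}(1+j)^{\frac{n-1}2}\omega''_{\max(j,k)}\Big)H_j.$$
By (4.1), the second term in the bracket is at most $3\alpha_k\beta_j$, where
$$\begin{aligned}
&\alpha_k=2^{ks}\omega''_k,&&\beta_j=2^{-js}(1+j)^{\frac{n-1}2}&&\text{if }s>0,\\
&\alpha_k=2^{-k|s|},&&\beta_j=2^{j|s|}(1+j)^{\frac{n-1}2}\omega''_j&&\text{if }s<0.
\end{aligned}$$
In both cases $\alpha\in\ell^q$ and $\beta\in\ell^{q'}$, because $\omega''$ satisfies (1.3). The matrix is therefore bounded on $Y$. ∎

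Now let $\varphi\in\mathcal B$. By the first inclusion of (3.2), $f*\varphi_I$ is a finite sum of terms $T^1_{j_1}\cdots T^n_{j_n}(f*\psi_I)$ with $\psi\in\mathcal B$. Apply Proposition 8 to $g_I=2^{j_1\mu}f*\psi_I$, and then apply (3.8). For some $N_1$ and every finite $\mathcal F\subset\mathcal I$, we get
$$\Big\|\sum_{I\in\mathcal F}2^{j_1\mu}b_I\,(f*\varphi_I)\Big\|_{Y^s}\lesssim\sup_I\|b_I\|_{\Lambda^\omega}\,|\varphi|_{N_1}\,\|f\|_{Y^{s+\mu}}. \tag{4.6}$$

### 4.3. General symbols

Choose $0\le\vartheta\in C_c^\infty((-1,2))$ equal to $1$ on $[0,1]$, and $\tilde\vartheta\in C_c^\infty((-3,3))$ equal to $1$ on $[-1,2]$. Put
$$\vartheta_I(\xi)=\prod_i\vartheta(\log_2\langle\xi\rangle_i-j_i),$$
and define $\tilde\vartheta_I$ in the same way. The tuple $(\lfloor\log_2\langle\xi\rangle_i\rfloor)_i$ belongs to $\mathcal I$, so $\sum_I\vartheta_I\ge1$. Hence the functions $\zeta_I=\vartheta_I/\sum_J\vartheta_J$ form a partition of unity. The functions $\zeta_I\circ A_I$ and $\tilde\vartheta_I\circ A_I$ have uniformly bounded derivatives of each order.

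Let $a\in\Lambda^\omega S^\mu$. Expand $2^{-j_1\mu}(\zeta_Ia)(x,A_I\xi)$ in a Fourier series on the cube $[-\pi8^\kappa,\pi8^\kappa]^D$. Since $\zeta_I=\tilde\vartheta_I\zeta_I$, this gives
$$\zeta_I(\xi)a(x,\xi)=2^{j_1\mu}\sum_{z\in\mathbb Z^D}b_I^z(x)\hat\varphi_I^z(\xi),\qquad \hat\varphi_I^z(\xi)=\tilde\vartheta_I(\xi)\,e^{\mathrm i8^{-\kappa}z\cdot A_I^{-1}\xi}.$$
We have $|\varphi^z|_{N_1}\lesssim(1+\|z\|)^{N_1}$, where $\|z\|$ is the Euclidean norm. Integration by parts in the formula for the coefficients, together with (1.1), gives
$$\|b_I^z\|_{\Lambda^\omega}\lesssim(1+\|z\|)^{-N}\|a\|_N.$$

Take $N=N_1+D+1$ and sum (4.6) over $z$. For $a_{\mathcal F}=\sum_{I\in\mathcal F}\zeta_Ia$ we obtain
$$\|\operatorname{Op}(a_{\mathcal F})f\|_{Y^s}\lesssim\|a\|_N\|f\|_{Y^{s+\mu}}.$$
As $\mathcal F$ increases to $\mathcal I$, dominated convergence in (1.2) gives $\operatorname{Op}(a_{\mathcal F})f\to\operatorname{Op}(a)f$ in $\mathcal S'$. Lower semicontinuity of the norm completes the proof of sufficiency. ∎

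## 5. Necessity

Assume assertion 1. The operator norm of $\operatorname{Op}(a)$ is then a finite, lower semicontinuous seminorm on the Fréchet space $\Lambda^\omega S^\mu$. By Baire's theorem it is continuous, which is assertion 2. We deduce (1.3) by testing assertion 2 on smooth symbols.

### 5.1. Wave packets

Let $c=1/(2\kappa)$. For large $j$, let $E_j$ be the set of integer tuples with
$$j_1=j,\qquad c^{2i-2}j\le j_i\le c^{2i-3}j\quad(2\le i\le n).$$
Then $E_j\subset\mathcal I$ and
$$\#E_j\approx j^{n-1},\qquad\kappa j_i\le j_{i-1}/2\quad(2\le i\le n). \tag{5.1}$$
Also $j_n\to\infty$ as $j\to\infty$. Below, $I$ ranges over the sets $E_j$ with $j\ge j_0$, where $j_0$ is large.

Let $l_i=\min B_i$. Fix a real $v\in C_c^\infty(G)$ with $\int v^2=1$, and let $V=\operatorname{supp}v$. Using the coordinates (2.3), put
$$e_I(x)=\exp\Big(\mathrm i\sum_{i=1}^n2^{j_iw_{l_i}}t_{l_i}(x)\Big),\qquad u_I=ve_I.$$
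Let $\epsilon_I$ be independent random signs.

**Lemma 9.** *We have*
$$|\Delta_ku_I|\lesssim2^{-L|k-j_1|}\,\mathcal M\mathbf 1_V. \tag{5.2}$$
*For $|t|\le L-1$ and finitely supported $d_I\ge0$,*
$$\mathbb E\Big\|\sum_I\epsilon_Id_Iu_I\Big\|_{Y^t}\lesssim\Big\|\Big(2^{jt}\Big(\sum_{I\in E_j}d_I^2\Big)^{1/2}\Big)_j\Big\|_{\ell^q}. \tag{5.3}$$
*The same statements hold for $\bar u_I$.*

*Proof.* By (5.1), every coefficient in the phase is at most $2^{j_1w_1}$. Hence $|X^\alpha u_I|\lesssim2^{j_1[\alpha]}\mathbf 1_V$. For $k>j_1$, (5.2) now follows from (2.6).

Right multiplication by $\exp(tX_1)$ changes only the coordinate $t_1$. Therefore $X_1e_I=\mathrm i2^{j_1w_1}e_I$. For $k\le j_1$, integrate by parts $L$ times with $X_1$ in
$$\Delta_ku_I(x)=\int e_I(y)v(y)\Phi_k(y^{-1}x)\,dy.$$
This gives (5.2).

By the Khintchine–Kahane inequalities, the left side of (5.3) is at most a constant times
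$$\Big\|\Big(2^{kt}\Big(\sum_I|d_I\Delta_ku_I|^2\Big)^{1/2}\Big)_k\Big\|_Y.$$
Insert (5.2), and use Young's inequality and $\mathcal M\mathbf 1_V\in L^p$. The proofs for $\bar u_I$ are identical. ∎

Let $\xi^0$ have entries $1$ in the positions $l_1,\dots,l_n$ and $0$ elsewhere. Choose $\phi\in\mathcal S$ with $\hat\phi(\xi^0)=1$ and with $\hat\phi$ supported in a small neighbourhood of $\xi^0$. Define $\hat\varphi_I=\hat\phi\circ A_I^{-1}$. On $\operatorname{supp}\hat\phi$,
$$2^{-Wj_i}\langle A_I\xi\rangle_i^W=\sum_{l\in B_i}\xi_l^{W/w_l}+o(1)\qquad(j_1\to\infty).$$
So $\operatorname{supp}\hat\varphi_I\subset\Omega_I$ if $j_0$ is large.

**Lemma 10.** *As $j\to\infty$, $\int\bar u_I\,(u_I*\varphi_I)\to1$ uniformly for $I\in E_j$.*

*Proof.* With $z=A_I^{-1}y$, the integral equals
$$\iint v(x)\,v(xz^{-1})\,\frac{e_I(xz^{-1})}{e_I(x)}\,\phi(y)\,dy\,dx.$$
By (2.3) and the group law,
$$t_l(xz^{-1})-t_l(x)=-z_l+r_l(x,z).$$
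Here $r_l$ is a polynomial in the variables of weight less than $w_l$, and $r_l(x,0)=0$. In particular $r_{l_1}=0$.

For $i\ge2$, the variables occurring in $r_{l_i}$ belong to blocks before $B_i$. So for fixed $x,y$ we have $r_{l_i}(x,z)=O(2^{-j_{i-1}})$. By (5.1),
$$2^{j_iw_{l_i}}r_{l_i}(x,z)=O(2^{-j_{i-1}/2})\to0.$$
Thus, along any sequence of indices $I$ with $j_1\to\infty$, we have $z\to0$ and $e_I(xz^{-1})/e_I(x)\to e^{-\mathrm i\xi^0\cdot y}$. Dominated convergence gives the limit $\hat\phi(\xi^0)\int v^2=1$. ∎

For an integer $K\ge1$, put $\beta_I=S_{j_1+K}\bar u_I$. By (5.2), $\|\beta_I-\bar u_I\|_\infty\lesssim2^{-K}$. Fix a real $g\in C_c^\infty$ equal to $1$ on $V$. Since $\|u_I*\varphi_I\|_1\lesssim1$, we can fix $K$ and $j_0$ so that
$$\operatorname{Re}\int\beta_I\,(u_I*\varphi_I)\,g\ge\frac12,\qquad\operatorname{Re}\int\beta_Iu_I\ge\frac12. \tag{5.4}$$
Moreover,
$$\|\beta_I\|_\infty\lesssim1,\qquad S_k\beta_I=\beta_I\quad(k>j_1+K). \tag{5.5}$$

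In the next two subsections, $(d_j)_{j\ge j_0}$ is any finitely supported nonnegative sequence, and the sums run over its support.

### 5.2. The case $s\le0$

By (5.5) and the monotonicity of $\omega$, we have $\|\omega_{j_1+K}\beta_I\|_{\Lambda^\omega}\lesssim1$. Put
$$a_\epsilon(x,\xi)=\sum_j\sum_{I\in E_j}\epsilon_I\,\omega_{j+K}\,2^{j\mu}\beta_I(x)\hat\varphi_I(\xi),\qquad f_\epsilon=\sum_j\sum_{I\in E_j}\epsilon_Id_ju_I.$$
The sets $\Omega_I$ have bounded overlap, so $\|a_\epsilon\|_N\lesssim1$ independently of $d$ and $\epsilon$.

Taking expectations removes all off-diagonal terms. By (5.4), (2.9), assertion 2 and (5.3),
$$\frac12\sum_j(\#E_j)\,d_j\,\omega_{j+K}2^{j\mu}\le\operatorname{Re}\mathbb E\int(\operatorname{Op}(a_\epsilon)f_\epsilon)\,g\lesssim\big\|\big(2^{j(s+\mu)}(\#E_j)^{1/2}d_j\big)_j\big\|_{\ell^q}.$$
By duality of sequence spaces, $\big((\#E_j)^{1/2}2^{-js}\omega_{j+K}\big)_j\in\ell^{q'}$. In view of (5.1), this is (1.3).

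### 5.3. The case $s>0$

Choose one index $I(j)\in E_j$ for each $j$. Put $c_j=\omega_{j+K}-\omega_{j+K+1}\ge0$ and
$$b_\epsilon=\sum_j\epsilon_{I(j)}c_j\beta_{I(j)},\qquad g_\epsilon=\sum_j\epsilon_{I(j)}d_j\bar u_{I(j)}.$$
By (5.5), $\|b_\epsilon\|_\infty\lesssim1$ and
$$\|b_\epsilon-S_kb_\epsilon\|_\infty\lesssim\sum_{j+K\ge k}c_j\le\omega_k.$$

Fix $\varphi_0,f\in C_c^\infty$ with $f*\varphi_0=1$ on $V$. The symbols $a_\epsilon=b_\epsilon(x)\hat\varphi_0(\xi)$ form a bounded set in $\Lambda^\omega S^\mu$, and $\operatorname{Op}(a_\epsilon)f=b_\epsilon$ on $V$. Use (5.4), (2.9), assertion 2, and (5.3) for $Y_*$. We obtain
$$\frac12\sum_jc_jd_j\le\operatorname{Re}\mathbb E\int(\operatorname{Op}(a_\epsilon)f)\,\bar g_\epsilon\lesssim\|(2^{-js}d_j)_j\|_{\ell^{q'}}.$$
Hence $(2^{js}c_j)\in\ell^q$. Since $\omega_j\to0$,
$$2^{js}\omega_{j+K}=\sum_{r\ge j}2^{-(r-j)s}\,2^{rs}c_r.$$
Young's inequality gives (1.3). This completes the proof of Theorem 1. ∎

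## 6. The corollaries and the earlier symbol classes

### Proof of Corollary 2

Take $G=\mathbb H^d$ with the positive sub-Laplacian. Take $n=2$, the blocks being the $2d$ horizontal variables and the central variable.

In [BFG], each symbol $a$ has a rescaled form $\sigma(a)(w,\lambda,\xi,\eta)$. By [BFG, Proposition 1.22], the class $S_{\mathbb H^d}(\mu)$ is characterized by the estimates
$$\|\partial_\lambda^k\partial_{(\xi,\eta)}^\beta\sigma(a)(\cdot,\lambda,\xi,\eta)\|_{C^\rho}\le C_{k,\beta}\,(1+|\lambda|+\xi^2+\eta^2)^{\frac{\mu-|\beta|}2}(1+|\lambda|)^{-k}. \tag{6.1}$$
The best constants in (6.1) are the seminorms meant in Corollary 2.

By [BFG, Proposition 2.4], the associated operator is $f\mapsto f*k_w(w)$, where
$$\sigma(a)(w,\lambda,\xi,\eta)=\int e^{2\mathrm i(y'\cdot\xi-x'\cdot\eta)+\mathrm i\lambda s'}k_w(x',y',s')\,dx'dy'ds'=\hat k_w(2\eta,-2\xi,-\lambda).$$
So it is the operator (1.2), after a linear change of the frequency variables. In these variables,
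$$\langle\cdot\rangle_1\approx(1+|\lambda|+\xi^2+\eta^2)^{1/2},\qquad\langle\cdot\rangle_2^2\approx1+|\lambda|.$$
For noninteger $\rho$ one has $C^\rho=B^\rho_{\infty,\infty}$ [BFG, Section 4.2]. Thus (6.1) is (1.1) with $\omega_j=2^{-j\rho}$. For this sequence, (1.3) holds exactly when $|s|<\rho$. The test symbols of Section 5 are smooth in all variables, so they belong to the class of [BFG]. Both claims follow. ∎

### Proof of Corollary 3

Put $\omega_j=\varpi(2^{-j})$. The integral condition is equivalent to (1.3) with $s=0$.

Concavity gives $\varpi(2^{-j}r)\le(1+r)\omega_j$. The kernel of $S_j$ is a Schwartz dilate of integral $1$, so $\|b\|_{\Lambda^\omega}\lesssim\|b\|_{C^\varpi}$. Sufficiency now follows from Theorem 1.

Conversely, if all operators are bounded, Baire's theorem gives a seminorm estimate on $C^\varpi S^0$. By (2.4) and (H), the coefficients used in Section 5.2 satisfy
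$$\omega_{j_1+K}|\beta_I(xy)-\beta_I(x)|\lesssim\varpi(2^{-j_1})\min(1,2^{j_1}|y|)\le\varpi(|y|).$$
So the symbols $a_\epsilon$ of that section form a bounded set in $C^\varpi S^0$. The argument given there yields (1.3). ∎

### Comparison with the Fischer–Ruzhansky class

Let $\mathcal K$ be the convolution kernel of an invariant symbol in the class $S^\mu_{1,0}$ of [FR]. The definition of that class says that $f\mapsto f*(P\mathcal K)$ maps $L^2_t$ to $L^2_{t-\mu+\deg P}$, for every real $t$ and every homogeneous polynomial $P$. We check that $\hat{\mathcal K}$ satisfies our estimates with $n=1$.

Schwartz functions with all moments zero belong to all homogeneous Sobolev spaces [FR, Section 4.4]. By scaling,
$$\|P\Phi_j\|_{L^2_t}\lesssim2^{j(Q/2+t-\deg P)}\qquad(t\in\mathbb R).$$
Expanding $P(xy)$ gives a finite sum $P\,(\Phi_j*\mathcal K)=\sum(P'\Phi_j)*(P''\mathcal K)$, with $\deg P'+\deg P''=\deg P$. Therefore
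$$\|X^\alpha(P\,(\Phi_j*\mathcal K))\|_2\lesssim2^{j(Q/2+\mu+[\alpha]-\deg P)}.$$
This means that $\Phi_j*\mathcal K=2^{j\mu}\psi^j_{(j)}$, with $(\psi^j)$ bounded in $\mathcal S$. For $j\ge2$ all moments of $\psi^j$ vanish, because $\Phi_j*\mathcal K=\sum_{|k-j|\le1}\Phi_k*(\Phi_j*\mathcal K)$.

So, for $j\ge2$, all derivatives of $\hat\psi^j$ decay rapidly at both $0$ and $\infty$, uniformly in $j$. Summing the series $\hat{\mathcal K}=\sum_j2^{j\mu}\hat\psi^j\circ\delta_{2^{-j}}$ gives
$$|\partial^\alpha\hat{\mathcal K}(\xi)|\lesssim\langle\xi\rangle_1^{\mu-\sum_lw_l\alpha_l}.$$

Each bound uses finitely many seminorms of the symbol, so the argument applies uniformly to symbols depending on $x$. Thus the sufficiency parts of Theorem 1 and Corollary 3, with $n=1$, extend the type $(1,0)$ continuity theorems of [FR] to rough symbols.

Finally, on $\mathbb H^d$, a nonzero function in $C_c^\infty$ of the central frequency alone satisfies (6.1) but not the estimates with $n=1$. The class of [BFG] is therefore not contained in $S_{1,0}$.
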